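\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\IC}{\mathrm{IC}}

\begin{document}
\title[Interlacing laws for complex orthogonal groups]
{When is there symmetry breaking? Interlacing laws for the complex orthogonal groups}
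\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the restriction of an arbitrary irreducible representation of $SO(N,\C)$ to $SO(N-1,\C)$. The Langlands parameters of these groups are finite configurations of points in the plane, and we extend Weyl's interlacing inequalities to such configurations.

We prove that a symmetry breaking operator exists whenever the two parameters interlace. The converse holds if the parameter for the odd orthogonal group satisfies a sign condition, the other representation being arbitrary. No temperedness, unitarity, regularity or integrality is assumed.

Without the sign condition, weaker inequalities are still necessary, and we give an exact criterion on the flag variety of the dual group. An example shows that interlacing itself can then fail.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

For a compact orthogonal or unitary group, restriction to the next smaller group is governed by a chain of inequalities. By Weyl's theorem, a representation occurs exactly when its highest weight interlaces the given one. This article extends these inequalities to the infinite-dimensional representations of the complex orthogonal groups.

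Let $G_N=SO(N,\C)$, regarded as a real Lie group. All representations are smooth Fr\'echet representations of moderate growth and finite length. For irreducible representations $\Pi$ of $G_N$ and $\pi$ of $G_{N-1}$, a \emph{symmetry breaking operator} is a continuous $G_{N-1}$-map $\Pi\to\pi$. The \emph{multiplicity}
\[
[\Pi:\pi]=\dim\Hom_{G_{N-1}}(\Pi,\pi)
\]
is $0$ or $1$ by Sun--Zhu \cite{SZ}. The branching problem is to decide which.

Kobayashi and Speh \cite{KS} showed, for real forms of general linear groups, that multiplicities are constant under translation as long as no \emph{fence} is crossed. They also proved a vanishing theorem in terms of $\tau$-invariants. Kobayashi \cite{Ko} extended the stability theorem to real forms of orthogonal groups. These results leave open the value of the multiplicity in each region. That value is known for many representations of the orthogonal groups of rank one \cite{KS2}, and Chan \cite{Cha} determined all multiplicities for $p$-adic general linear groups. For orthogonal groups of higher rank, the published results mainly concern generic parameters \cite{MW,Che} or parameters of Arthur type \cite{GGP,CCW}, or give necessary conditions \cite{GS}.

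In Section~\ref{sec:main} we define interlacing for Langlands parameters and state the results. Theorem~\ref{thm:main} says that interlacing always implies $[\Pi:\pi]=1$. It also gives the converse for a large class of representations of $SO(2n+1,\C)$, against \emph{every} irreducible representation of either neighbouring group, and for all pairs of spherical representations. Theorem~\ref{thm:vanish} is a general vanishing theorem. Theorem~\ref{thm:criterion} decides the multiplicity of every pair, by a condition that is geometric rather than combinatorial.

In Section~\ref{sec:fence} we compute what happens when a fence is crossed. The maps we use are translations of symmetry breaking operators as in \cite{HKS,Ko}. They are also related to the Bernstein--Sato identities of \cite{DF}.

In Section~\ref{sec:schubert} we combine this computation with Soergel's theory and obtain a sheaf on the dual flag variety that represents symmetry breaking. Its definition is modelled on the $L$-sheaves of \cite{BZSV}; compare \cite{BFT}.

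In Section~\ref{sec:test} we prove the vanishing theorem, and show that an operator exists when a certain moment map is dominant. This moment map appears for Arthur parameters in \cite{GGP}. In Section~\ref{sec:moment} we deduce its dominance from interlacing, by means of vector bundles on the projective line.

Section~\ref{sec:examples} contains examples, among them one in which the converse in Theorem~\ref{thm:main} fails. We do not obtain a combinatorial law for all the remaining pairs, and we do not treat real forms.

\medskip
\noindent\textbf{Notation:} $\N=\{0,1,2,\dots\}$, $\N_+=\{1,2,\dots\}$, $\eta=(\frac12,\frac12)$.

\section{Interlacing Patterns and Branching Laws}\label{sec:main}

\subsection{Langlands Parameters}
A \emph{point} is a pair $p=(a_p,b_p)\in\C^2$ with $a_p-b_p\in\Z$. It defines the character $\chi_p(z)=z^{a_p}\bar z^{b_p}$ of $\C^\times$. A \emph{class} is a coset of $\Z^2$.

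Let $n=[N/2]$. The normalized principal series $\Ind(p_1,\dots,p_n)$ of $G_N$ is \emph{standard} if $(\operatorname{Re}(a_{p_i}+b_{p_i}))_i$ is dominant. It then has a unique irreducible quotient, and every irreducible representation arises in this way. Its \emph{parameter} is the family
\[
P=\{\pm p_1,\dots,\pm p_n\}.
\]
Repeated points count as different elements, so $p\mapsto-p$ has no fixed element. A representation and its contragredient have the same parameter.

For even $N$, the parameter determines the representation only up to the outer automorphism. This does not affect multiplicities. Indeed, that automorphism can be chosen trivial on $G_{N-1}$, and it is induced by an element of $G_{N+1}$.

Let $V_P$ have the basis $(e_p)_{p\in P}$ and a bilinear form pairing $e_p$ with $e_{-p}$. The form is symplectic for odd $N$ and symmetric for even $N$. The identity component of its isometry group is the dual group $G^\vee$. For an endomorphism $\xi$ we write $\xi e_{p'}=\sum_p\xi_{pp'}e_p$.

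\subsection{Interlacing}
Let $P$ and $Q$ be parameters of two consecutive groups, in either order. We order $P\sqcup Q$ as follows. For $s,s'$ in the same parameter, $s\prec s'$ means $s'-s\in\N_+^2$. For $s,s'$ in different parameters, it means $s'-s\in\eta+\N^2$.

For $I\subset P$ we write $q\succ I$ if $q\succ i$ for some $i\in I$, and similarly $q\prec I$. Put
\[
\fn_P=\{\xi\in\mathfrak g^\vee:\ \xi_{pp'}=0\text{ unless }p\prec p'\}.
\]
For $I,J\subset P$, let $r_P(I,J)$ be the rank of the submatrix $\xi_{IJ}$ for generic $\xi\in\fn_P$. It is at most the largest number of relations $i\prec j$ with distinct $i\in I$ and distinct $j\in J$, and equals this number if $I\cap-J=\emptyset$. Put
\[
Q(I,J)=\{q\in Q:\ I\prec q\prec J\}.
\]

\begin{definition}[Interlacing]
We say that $Q$ \emph{separates} $P$ if
\[
r_P(I,J)\le\#Q(I,J)\qquad\text{for all }I,J\subset P.
\]
The parameters \emph{interlace} if each separates the other.
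\end{definition}

Both sides are additive over classes, so it suffices to take $I\cup J$ within one class.

A parameter of an odd orthogonal group is \emph{positive} if $a_pb_p>0$ for all its points with $2a_p\in\Z$. Points $p\in P$ and $q\in Q$ are \emph{crossed} if $q\pm p\in\eta+\Z^2$ and $q$ is comparable with neither $p$ nor $-p$. In that case $(a_q\pm a_p)(b_q\pm b_p)<0$ for both signs, and therefore
\begin{equation}\label{eq:crossed}
a_pb_p+a_qb_q<0.
\end{equation}

\begin{theorem}[Branching Law]\label{thm:main}
Let $\Pi$ and $\pi$ be irreducible representations of $SO(N,\C)$ and $SO(N-1,\C)$, where $N\ge3$.
\begin{enumerate}
\item If their parameters interlace, then $[\Pi:\pi]=1$.
\item Suppose that the parameter for the odd group is positive, or that no two points are crossed. Then $[\Pi:\pi]=1$ if and only if the parameters interlace.
\end{enumerate}
\end{theorem}

\subsection{A General Vanishing Theorem}
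Let $I,J\subset P$ lie in one class. Let $O(I,J)$ be the set of $q\in Q$ that satisfy one of the following conditions:
\begin{itemize}
\item[(O1)] $I\cap-I\ne\emptyset$, both of $\pm q$ are $\prec J$, and neither is $\succ I$;
\item[(O2)] $J\cap-J\ne\emptyset$, both of $\pm q$ are $\succ I$, and neither is $\prec J$.
\end{itemize}
Such a point $q$ is crossed with the points of $I\cap-I$ in case (O1), and with those of $J\cap-J$ in case (O2).

\begin{theorem}[Vanishing Theorem]\label{thm:vanish}
Let $P,Q$ be the parameters of $\Pi,\pi$, in either order. If $[\Pi:\pi]\ne0$, then for all $I,J\subset P$ in one class,
\begin{equation}\label{eq:weak}
r_P(I,J)\le\#Q(I,J)+\tfrac12\#O(I,J).
\end{equation}
If $P$ is a positive parameter of the odd group, the last term may be omitted.
\end{theorem}

\subsection{A Criterion for All Pairs}\label{subsec:kappa}
Let $Q^+\subset Q$ consist of the inducing points of a standard module. For $c\in Q^+$ define subspaces of $V_P$ by
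\begin{align*}
F_c&=\langle e_p:\ a_p-a_c\in\tfrac12+\N\rangle,&
\bar F_c&=\langle e_p:\ b_p-b_c\in\tfrac12+\N\rangle,\\
K_c&=F_c\cap\bar F_c=\langle e_p:\ p\succ c\rangle,&
K'_c&=\langle e_p:\ p\prec c\rangle.
\end{align*}
Write $F_c=K_c\oplus D_c$, where $D_c$ is spanned by basis vectors.

Let $L\subset G^\vee$ be the connected centralizer of $e_p\mapsto e^{2\pi ia_p}e_p$. An element $g\in L$ induces a map $K_c\oplus D_c\to K'_c\oplus D_c\subset V_P/\bar F_c$. For $g$ near $1$, its kernel is identified with the kernel of the Schur complement
\[
\phi_c(g)=g_{K'K}-g_{K'D}\,g_{DD}^{-1}\,g_{DK}:\ K_c\to K'_c .
\]
Put $K=\bigoplus_c K_c$, $K'=\bigoplus_c K'_c$, $\phi=\bigoplus_c\phi_c$ and $r=\dim K$.

Choose a generic linear form $\xi$ on $\fn_P$ and numbers $0<\varepsilon\ll\delta\ll1$. The \emph{complex link} is
\[
\mathcal L=\{\exp x:\ x\in\fn_P,\ |x|<\delta,\ \xi(x)=\varepsilon\}.
\]
Let $\kappa(P;Q)$ be the restriction of the Thom class of $\mathcal L\times K\to\mathcal L$ to
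\[
\{(g,v)\in\mathcal L\times K:\ \phi(g)v=0\}.
\]
It is a class of degree $2r$ in cohomology with supports proper over $\mathcal L$.

\begin{theorem}\label{thm:criterion}
Let $P,Q$ be the parameters of $\Pi,\pi$. Then $[\Pi:\pi]=1$ if and only if $\kappa(P;Q)=0$ and $\kappa(Q;P)=0$.
\end{theorem}

\section{Symmetry Breaking Across a Fence}\label{sec:fence}

\subsection{Standard Modules}
For representations $M,M'$ of consecutive groups, let $\cB(M,M')$ be the space of continuous bilinear forms invariant under the smaller group.

\begin{fact}\label{fact:std}
\leavevmode
\begin{enumerate}
\item If $M$ and $M'$ are standard, then $\dim\cB(M,M')=1$.
\item For representations $M$ of $G_N$ and $M'$ of $G_{N-1}$, and for $s$ outside a countable set, $\dim\cB(M,M')=\dim\cB(M,|\cdot|^s\rtimes M')$. Here $|\cdot|^s\rtimes M'$ is the parabolically induced representation of $G_{N+1}$.
\item Principal series of consecutive groups carry a non-zero meromorphic family of invariant forms.
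\end{enumerate}
\end{fact}

Part (3) is constructed in \cite{Fr}. Part (1) is \cite[Theorem 1]{Che}, together with the tempered case \cite{SZ,Fr}. Part (2) is \cite[Theorem 2(1)]{Che}, which follows the method of \cite{MW}.

Until the end of Section~\ref{sec:schubert} we put $G=G_N$ and $H=G_{N+1}$. We prove the following statement there.

\begin{theorem}\label{thm:oneside}
Let $\Pi$ be an irreducible representation of $G$ with parameter $P$. Let $\Sigma$ be a standard module of $H$ with inducing points $Q^+$. Then $\cB(\Pi,\Sigma)\ne0$ if and only if $\kappa(P;Q)=0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $M\to\Pi$ and $M'\to\pi^\vee$ be the standard covers. Since $\cB(M,M')$ is one-dimensional, $\cB(\Pi,\pi^\vee)\neq0$ if and only if both $\cB(\Pi,M')$ and $\cB(M,\pi^\vee)$ are non-zero. Theorem~\ref{thm:oneside} applies directly to the second space. For the first, use Fact~\ref{fact:std}(2) with $s$ non-real and $\operatorname{Re}s$ large. For generic $s$ the added point $c$ has $F_c=0$, so it does not change $\kappa$.
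\end{proof}

For $N=2$ the representation $\Pi$ is standard and $\mathcal L$ is empty, so we assume $N\ge3$.

We deform principal series by replacing $p\in P$ with $p+(t_p,t_p)$, where $t_{-p}=-t_p$, and $c\in Q^+$ with $c+(y_c,y_c)$.

\begin{lemma}\label{lem:family}
For standard $M$ and $\Sigma$ there is a holomorphic family of invariant forms $\beta_{t,y}$ near $(t,y)=0$ with $\beta_0\ne0$.
\end{lemma}

\begin{proof}
Clear the denominators in Fact~\ref{fact:std}(3) and remove common factors. We obtain a holomorphic family that vanishes on no hypersurface through $0$. Choose a pair of vectors $v$ on which the generator of $\cB(M,\Sigma)$ is non-zero.

Suppose that $\beta_0(v)=0$. Then there is an arc through $0$ on which $\beta(v)$ vanishes identically and $\beta$ does not. The leading coefficient of $\beta$ along the arc is a non-zero element of $\cB(M,\Sigma)$ that vanishes at $v$. This is a contradiction.
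\end{proof}

\subsection{Crossing a Fence}
Let $\mathfrak g\subset\mathfrak h$ be the holomorphic copies of the Lie algebras. Let $\mathsf F=\C^{N+1}$, and let $e\in\mathsf F$ be a unit vector fixed by $G$. On the tensor product of an $\mathfrak h$-module with $\mathsf F$, let $\Omega$ be the split Casimir operator plus $N/2$.

For $\Sigma=\Ind(c_1,\dots,c_m)$, the module $\Sigma\otimes\mathsf F$ has a filtration with $N+1$ layers. They are obtained by replacing one $c_i$ with $c_i\pm(1,0)$, and $\Omega$ acts on them by $\pm a_{c_i}+\frac12$. For even $N$ there is one more layer $\Sigma$, on which $\Omega$ acts by $0$. Denote these scalars by $\omega_1,\dots,\omega_{N+1}$, in the order of the filtration.

Put $\epsilon(u)=u-\frac12$ for odd $N$ and $\epsilon(u)=1$ for even $N$. We regard $\prod_{p\in P}(u-a_p)$ as a polynomial with coefficients in $\mathfrak Z(\mathfrak g)$, and $\prod_i(u-\omega_i)$ as one with coefficients in $\mathfrak Z(\mathfrak h)$. The next identity is a resolvent form of the scalar identities in \cite{Ko}.

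\begin{lemma}\label{lem:resolvent}
In $U(\mathfrak h)^G[[u^{-1}]]$ we have
\[
\langle(u-\Omega)^{-1}e,e\rangle=\frac{\epsilon(u)\prod_{p\in P}(u-a_p)}{\prod_i(u-\omega_i)}.
\]
\end{lemma}

\begin{proof}
The algebra $U(\mathfrak h)^G$ is generated by the two centres \cite{Kn}. It therefore suffices to check the identity on $\Hom_G(\tau,E)$, for finite-dimensional $E$ and $\tau$ whose highest weights interlace with large gaps.

The space $\Hom_G(\tau,E\otimes\mathsf F)$ then has dimension $N+1$, and $\Omega$ has the eigenvalues $\omega_i$ on it. The compression of $\Omega$ to $\Hom_G(\tau,E\otimes\C^N)$ is the analogous operator for $\mathfrak g$, plus $\frac12$. Its eigenvalues are the $a_p$, and also $\frac12$ if $N$ is odd. Cramer's rule gives the formula.
\end{proof}

Fix $c\in Q^+$ and put $c'=c+(1,0)$. Let $\Sigma'$ be the layer in which $c$ is replaced by $c'$, and let $j$ be its index. The operators $\prod_{i<j}(\Omega-\omega_i)$ and $\prod_{i>j}(\Omega-\omega_i)$ induce maps
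\[
\iota:\Sigma'\to\Sigma\otimes\mathsf F,\qquad\rho:\Sigma\otimes\mathsf F\to\Sigma',
\]
with $\iota\rho=\prod_{i\ne j}(\Omega-\omega_i)$. For any representation $M$ of $G$, define
\begin{align*}
\operatorname{cr}&:\cB(M,\Sigma)\to\cB(M,\Sigma'),&(\operatorname{cr}\beta)(m,f)&=\beta(m,\langle\iota f,e\rangle),\\
\operatorname{cr}'&:\cB(M,\Sigma')\to\cB(M,\Sigma),&(\operatorname{cr}'\beta)(m,f)&=\beta(m,\rho(f\otimes e)).
\end{align*}
These maps are natural in $M$ and are defined in families. Taking residues in Lemma~\ref{lem:resolvent} gives
\begin{equation}\label{eq:crcr}
\operatorname{cr}'\circ\operatorname{cr}=\epsilon(a_c+\tfrac12)\prod_{p\in P}(a_c+\tfrac12-a_p).
\end{equation}

\begin{proposition}[Fence Crossing]\label{prop:cross}
Suppose that $M$, $\Sigma$ and $\Sigma'$ are standard, and let $\beta,\beta'$ be the families of Lemma~\ref{lem:family}. Then $\operatorname{cr}\beta=h\beta'$, where $h$ is a unit times
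\[
\prod_{p\succ c,\ a_p=a_c+1/2}(t_p-y_c).
\]
\end{proposition}

\begin{proof}
By generic multiplicity one, $\operatorname{cr}\beta=h\beta'$ and $\operatorname{cr}'\beta'=h'\beta$ with holomorphic $h,h'$. By \eqref{eq:crcr}, $hh'$ is a unit times a product of distinct linear forms. These are the $t_p-y_c$ with $a_p=a_c+\frac12$, and also $y_c$ if $N$ is odd and $a_c=0$.

Take a generic point of one of these hyperplanes, and suppose that $h$ vanishes there. We claim that the hyperplane is $t_p=y_c$ with $p\succ c$.

At that point $\Sigma$ is irreducible, so we may induce with $c$ in the first place. Then $\Sigma=\chi_c\rtimes\sigma$ is a space of sections over the quadric of isotropic lines in $\mathsf F$. The module $\Sigma'$ occurs once in $\Sigma\otimes\mathsf F$. Hence, up to a non-zero scalar, $f\mapsto\langle\iota f,e\rangle$ is multiplication by the section $\langle\cdot,e\rangle$. The zero set of this section is the closed $G$-orbit.

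So $\beta$ is supported on the closed orbit, and by continuity it has finite transversal order. Its leading term is a non-zero pairing of $M$ with $\chi_{c+\eta+\nu}\rtimes\sigma|_{G_{N-2}}$ for some $\nu\in\N^2$. By Frobenius reciprocity and the Casselman--Osborne lemma, both coordinates of $c+\eta+\nu$ are coordinates of deformed points of $P$. At a generic point of the hyperplane this proves the claim.

On a hyperplane $t_p=y_c$, the map $\operatorname{cr}'$ has the same form, with $(\Sigma',-c')$ in place of $(\Sigma,c)$. So $h'$ can vanish there only if $p\prec c'$. Exactly one of the relations $p\succ c$ and $p\prec c'$ holds, and the proposition follows.
\end{proof}

\subsection{Beyond the Last Fence}
Call $\Sigma$ \emph{distant} if $\operatorname{Re}a_c>1+\max_p|a_p|$ for all $c\in Q^+$.

\begin{lemma}\label{lem:distant}
Let $\Sigma$ be distant. Let $\Lambda$ be irreducible with the infinitesimal character of $\Pi$. Suppose that $\Lambda$ is the translate of an irreducible module with regular infinitesimal character and non-empty holomorphic $\tau$-invariant. Then $\cB(\Lambda,\Sigma)=0$.
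\end{lemma}

\begin{proof}
By \eqref{eq:crcr}, increasing any $a_c$ by $1$ cannot decrease $\dim\cB(\Lambda,\Sigma)$. Given $k$, increase the $a_c$ by large, widely spaced integers to obtain a standard module $\Sigma_k$. Then $\Sigma_k\otimes\mathsf F^{\otimes k}$ is a direct sum of $(N+1)^k$ principal series, each obtained from $\Sigma$ by increasing the $a_c$. By Fact~\ref{fact:std}(1),
\[
(N+1)^k\dim\cB(\Lambda,\Sigma)\le\dim\cB(\Lambda\otimes\mathsf F^{\otimes k},\Sigma_k)\le\operatorname{length}(\Lambda\otimes\mathsf F^{\otimes k}).
\]

Let $\Theta$ be the coherent family in the holomorphic variable that comes from the regular module, so that $\Theta(a)=\Lambda$. Its members have boundedly many constituents. We have $\Theta(s\lambda)=-\Theta(\lambda)$ for a reflection $s$ in the $\tau$-invariant. If $m_k$ is the weight multiplicity function of $\mathsf F^{\otimes k}|_G$, then
\[
2[\Lambda\otimes\mathsf F^{\otimes k}]=\sum_{\mu\in\Z^n}\bigl(m_k(\mu)-m_k(\mu+a-sa)\bigr)\Theta(a+\mu).
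\]
Now $m_k/(N+1)^k$ is the law of a lazy random walk on $\Z^n$. Its $\ell^1$-distance from any fixed translate tends to $0$. So the length is $o((N+1)^k)$.
\end{proof}

\section{Symmetry Breaking and Schubert Varieties}\label{sec:schubert}

\subsection{Soergel's Theory}
Let $(a,b)$ be the inducing datum of $\Pi$, and let $T\subset L$ be the diagonal torus. We choose Borel subgroups $\mathsf B,\bar{\mathsf B}\supset T$ of $L$. A root $\alpha$ is positive for $\mathsf B$ if $(\alpha(a),-\alpha(b))$ is lexicographically positive, and for $\bar{\mathsf B}$ if $(\alpha(b),-\alpha(a))$ is. Remaining ties are broken in opposite ways for the two groups.

Then $\mathsf B$ preserves each $F_c$ and $\bar{\mathsf B}$ preserves each $\bar F_c$. The roots negative for both are those of $\fn_P$.

For $w$ in the Weyl group of $L$, let $X_w=\bar{\mathsf B}w\mathsf B/\mathsf B\subset X=L/\mathsf B$. Let $\IC_w$ be the intersection complex of its closure, and let $P^w$ be the parameter of $(wa,b)$. Let $X_{w_\circ}$ be the open cell. The group $U=\exp\fn_P$ is a transversal slice to $X_1$ at the base point. Put $S=\C[[t]]$, the completed $T$-equivariant cohomology of a point.

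We use the following form of the results of Bernstein--Gelfand \cite{BG} and Soergel \cite{S1,S2}. See \cite{Fi} for the deformed category in an arbitrary block.

\begin{fact}\label{fact:soergel}
Consider Harish-Chandra modules with regular infinitesimal character on which the antiholomorphic centre acts by scalars. There is a block of these, with simple objects $\Lambda_w$ and projective covers $E_w$, together with an exact translation functor $\cT$ and flat deformations $\tilde E_w$ over $S$, with the following properties.
\begin{enumerate}
\item Each $\cT\Lambda_w$ is irreducible or zero, $\cT\Lambda_1=\Pi$, and $\cT\Lambda_{w_\circ}$ is standard. For $w\ne w_\circ$, the holomorphic $\tau$-invariant of $\Lambda_w$ is non-empty.
\item $\tilde E_w$ has a filtration with one layer for each $v$, a direct sum of copies of a deformed standard module $\tilde M_v$. The module $\cT\tilde M_v$ is the formal family through the standard module with parameter $P^v$.
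\item Compatibly with composition and with reduction at $t=0$,
\[
\Hom(\tilde E_v,\tilde E_w)=\Hom^\bullet_T(\IC_v,\IC_w)\otimes_{\C[t]}S,\quad
\Hom(E_v,E_w)=\Hom^\bullet(\IC_v,\IC_w).
\]
\item The centres act through the completion of $H_T^\bullet(X)$, which acts on $\tilde M_v$ by restriction to the fixed point $v$.
\end{enumerate}
\end{fact}

\subsection{The Sheaf of Symmetry Breaking}
Define
\[
\mathcal Z=\{(g\mathsf B,(v_c)_{c\in Q^+}):\ v_c\in gF_c\cap\bar F_c\}\xrightarrow{\ \operatorname{pr}\ }X,
\qquad\cK=\operatorname{pr}_!\C_{\mathcal Z}.
\]
Over each $X_w$ the space $\mathcal Z$ is a vector bundle. Let $T'=(\C^\times)^{Q^+}$ act on $v_c$ with weight $-y_c$. The $T\times T'$-equivariant Euler class of the fibre at $w$ is
\[
\mathsf e_w=\prod_{c\in Q^+}\ \prod_{p\in P^w,\ p\succ c}(t_p-y_c).
\]

\begin{theorem}\label{thm:sheaf}
There are isomorphisms
\[
\cB(\cT E_w,\Sigma)^*\simeq\Hom^\bullet(\cK,\IC_w),
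\]
compatible with the morphisms in Fact~\ref{fact:soergel}(3).
\end{theorem}

\begin{proof}
Let $R=\C[[t,y]]$, and let $\tilde\Sigma$ be the formal family through $\Sigma$. For a deformed module $\tilde M$ put
\[
\Phi_\Sigma(\tilde M)=\varprojlim_k\cB\bigl(\cT\tilde M/(t)^k,\ \tilde\Sigma/(y)^k\bigr)^*.
\]
This functor is right exact, and its reduction modulo $(t,y)$ is $\cB(\cT M,\Sigma)^*$.

\emph{Step 1: freeness.} By Fact~\ref{fact:std}(1) and Nakayama's lemma, $\Phi_\Sigma(\tilde M_v)$ is cyclic. By Lemma~\ref{lem:family} it is free of rank one.

Consider a step $\tilde E'\subset\tilde E''$ of the filtration in Fact~\ref{fact:soergel}(2). Some central element kills $\tilde E''/\tilde E'$ and acts by non-zero elements of $S$ on the layers of $\tilde E'$. It maps $\tilde E''$ into $\tilde E'$, and by induction it is injective on $\Phi_\Sigma(\tilde E')$. So $\Phi_\Sigma(\tilde E')\to\Phi_\Sigma(\tilde E'')$ is injective. Thus $\Phi_\Sigma$ is exact on the filtration, and $\Phi_\Sigma(\tilde E_w)$ is free.

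\emph{Step 2: the distant case.} Increase $a_{c_1}$, then $a_{c_2}$, and so on, until a distant module $\Sigma_0$ is reached. We can do this through standard modules. By Lemma~\ref{lem:distant}, $\cB(\cT\Lambda_w,\Sigma_0)$ is zero for $w\ne w_\circ$. It is one-dimensional for $w=w_\circ$.

Lift a generator of $\cB(\cT\Lambda_{w_\circ},\Sigma_0)^*$ to $\Phi_{\Sigma_0}(\tilde E_{w_\circ})$. This gives a natural map
\[
\mathbb V_w:=\Hom(\tilde E_{w_\circ},\tilde E_w)\otimes_SR\longrightarrow\Phi_{\Sigma_0}(\tilde E_w).
\]
By right exactness and the vanishing just noted, it is surjective modulo $(t,y)$. Both sides are free, of rank equal to the number of standard subquotients of $\tilde E_w$. So it is an isomorphism.

\emph{Step 3: two lattices.} The transposes of the maps $\operatorname{cr}$ give a natural map $\mathbb V_w\to\Phi_\Sigma(\tilde E_w)$. By Proposition~\ref{prop:cross}, on the layer indexed by $v$ it is $\mathsf e_v$ times an isomorphism.

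Let $\mathbb H_w$ be the completion of $\Hom^\bullet_{T\times T'}(\cK,\IC_w)$. The stalks of $\cK$ are even, and the costalks of $\IC_w$ have a fixed parity. Hence the stratification of $X$ filters $\mathbb H_w$ with free layers, and $\mathbb H_w$ reduces to $\Hom^\bullet(\cK,\IC_w)$. Restriction to the zero section is a morphism $\cK\to\C_X$. It induces a natural map $\mathbb V_w\to\mathbb H_w$, which on the layer indexed by $v$ is again $\mathsf e_v$ times an isomorphism.

So $\Phi_\Sigma(\tilde E_w)$ and $\mathbb H_w$ are free lattices in $\mathbb V_w\otimes\operatorname{Frac}R$. It suffices to compare them at each prime $\mathfrak p$ of height one. If $\mathfrak p$ contains no $t_p-y_c$, both equal $(\mathbb V_w)_{\mathfrak p}$. Otherwise $\mathfrak p\cap S=0$. By Fact~\ref{fact:soergel}(4), the centre then splits all three localized modules into their layers. In the summand indexed by $v$, both lattices are $\mathsf e_v^{-1}$ times the summand of $(\mathbb V_w)_{\mathfrak p}$.

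The lattices are therefore equal. Reduction modulo $(t,y)$ proves the theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:oneside}}
By Theorem~\ref{thm:sheaf}, $\cB(\Pi,\Sigma)^*$ is the quotient of $\Hom^\bullet(\cK,\IC_1)$ by the composites with morphisms $\IC_v\to\IC_1[k]$, $k>0$. Such composites vanish on perverse cohomology. We first prove the converse.

Work with mixed Hodge modules \cite{Sa}, in the triangulated category generated by the Tate twists of the $\IC_w$. The complex $\cK$ has pure Tate stalks of weight $0$, and the $\IC_w$ have pure Tate costalks. So $\Hom^\bullet(\cK,\IC_1)$ is spanned by morphisms $f:\cK\to\mathcal A$, where $\mathcal A$ is a shift and twist of $\IC_1$ of weight $0$. These morphisms give a rational structure, so it suffices to treat them.

By \cite{Bo} there is a triangle
\[
\cK'\to\cK\xrightarrow{\ \varpi\ }\mathcal Q\xrightarrow{\ \partial\ }\cK'[1],
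\]
where $\cK'$ has weights $\le-1$ and $\mathcal Q$ is pure of weight $0$. Choose $\varpi_1:\cK'[1]\to\mathcal Q_1$ in the same way, and put $d=\varpi_1\partial$. By weights, $f=f_0\varpi$ for some $f_0$. Also by weights, the kernel of $d$ on perverse cohomology equals that of $\partial$, which is the image of $\varpi$.

Suppose that $f$ vanishes on perverse cohomology. Since $\mathcal Q$ and $\mathcal Q_1$ are semisimple, there is $f_1:\mathcal Q_1\to\mathcal A$ such that $f_0-f_1d$ vanishes on perverse cohomology. The non-zero components of $f_0-f_1d$ then have positive degree, and $f=(f_0-f_1d)\varpi$. This is the converse.

Thus $\cB(\Pi,\Sigma)\ne0$ if and only if some morphism $\cK\to\IC_1[k]$ is non-zero on perverse cohomology. This can be tested on the slice $U$, where $\IC_1$ becomes a shift of the skyscraper sheaf $\C_1$ at the base point. Up to scalars and shift, the only morphism there is the canonical map $f:\cK|_U\to\C_1[-2r]$. It comes from a morphism on $X$, by the parity argument of Step 3.

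Suitably shifted, the vanishing cycle functor of a generic $\xi$ is exact on perverse sheaves and is non-zero on $\C_1$. So $f$ is non-zero on perverse cohomology if and only if it is non-zero on vanishing cycles. By the long exact sequence, this means that the generator of the stalk $H^{2r}(\cK)_1$ restricts to zero in $H^{2r}(\mathcal L,\cK)$. That restriction is $\kappa(P;Q)$. \qed

\section{Vanishing and Non-Vanishing Theorems}\label{sec:test}

\subsection{Non-Vanishing from the Moment Map}
Let $\mathbb A$ be the space of maps $A:V_Q\to V_P$ such that $A_{pq}=0$ unless $p\prec q$. One of the two spaces is symplectic and the other is orthogonal. Hence the adjoint $A^*$ satisfies $AA^*\in\fn_P$ and $A^*A\in\fn_Q$.

\begin{proposition}\label{prop:dominant}
If $\mathbb A\to\fn_P$, $A\mapsto AA^*$, is dominant, then $\kappa(P;Q)=0$.
\end{proposition}

\begin{proof}
Choose coordinates $x_i$ on $\fn_P$ and write $\phi(\exp x)=\sum_i x_i\phi^i(x)$. The linear part of $\phi_c(\exp x)$ is the block $x_{K'K}$. Consider the map
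\[
\mu:K\times(K')^*\to\fn_P^*,\qquad\mu(v,w)_i=\langle w,\phi^i(0)v\rangle.
\]
Take $v_c$ and $w_c$ to be the columns indexed by $\pm c$, and apply the symmetry $p\mapsto-p$. This identifies $\mu$ with $A\mapsto AA^*$, up to a scalar. So the generic form $\xi$ is a regular value in the image of $\mu$.

By the implicit function theorem there are holomorphic $v(x),w(x)$ near $0$ with $\langle w(x),\phi^i(x)v(x)\rangle=\xi_i$ for all $i$. Then
\[
\langle w(x),\phi(\exp x)v(x)\rangle=\xi(x).
\]
Thus $\phi(\exp x)v(x)\ne0$ on $\mathcal L$. The Thom class can be supported on the graph of $v$, which misses $\ker\phi$.
\end{proof}

\subsection{Proof of the Vanishing Theorem}
Let $h$ be the right side of \eqref{eq:weak}, and suppose that $r_P(I,J)>h$. By Theorem~\ref{thm:criterion}, it suffices to show that $\kappa(P;Q)\ne0$.

Near the base point, $X$ and $\mathcal Z$ are products of a ball with their restrictions to $U$. We may therefore replace $\mathcal L$ by the set of $g\in L$ near $1$ with $\tilde\xi(g)=\varepsilon$. Here $\tilde\xi(\exp x)=\xi(x)+O(|x|^2)$, and $\xi$ is extended by zero on the Lie algebras of $\mathsf B$ and $\bar{\mathsf B}$.

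Take a vector $f_1$ supported on $I$ and a covector $\ell_1$ supported on $J$. Put
\[
x=f_1\otimes\ell_1-(f_1\otimes\ell_1)^*=f_1\otimes\ell_1+f_2\otimes\ell_2 .
\]
Here $f_2$ is supported on $-J$, and $\ell_2=\pm\langle f_1,\cdot\rangle$ is supported on $-I$. The bilinear form $(f_1,\ell_1)\mapsto\xi(x)$ has rank $r_P(I,J)>h$.

Let $\ell_1$ run through the unit sphere of an $(h+1)$-dimensional space on which this form has no kernel. Choose $f_1$ continuously, with $\xi(x)=1$ and homogeneous of degree $-1$ under the circle. Then $x$ depends only on $[\ell_1]\in\mathbb P^h$. For a suitable continuous function $\lambda$ close to $1$, the formula $g=\exp(\varepsilon\lambda x)$ defines a map from $\mathbb P^h$ to the link.

We have $g=1+\sum_{k,l}\Gamma_{kl}f_k\otimes\ell_l$ for a $2\times2$ matrix $\Gamma$. Hence
\[
\phi_c(g)=\sum_{k,l}\Gamma^c_{kl}\,(f_k)_{K'_c}\otimes\ell_l|_{K_c},
\qquad\Gamma^c=\Gamma(1+\Delta\Gamma)^{-1},
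\]
where $\Delta_{lk}=\ell_l((f_k)_{D_c})$. Let $\alpha_1,\alpha_2,\gamma_1,\gamma_2\in\{0,1\}$ be the truth values of
\[
c\prec J,\qquad-c\succ I,\qquad c\succ I,\qquad-c\prec J.
\]
Then $\ell_l|_{K_c}=0$ if $\alpha_l=0$, and $(f_k)_{K'_c}=0$ if $\gamma_k=0$. So the equation $\phi_c(g)v=0$ follows from $\min(\alpha_1+\alpha_2,\gamma_1+\gamma_2)$ scalar equations. Each of them is homogeneous of degree $\pm1$ under the circle.

This minimum equals $\alpha_1\gamma_1+\alpha_2\gamma_2=\#(\{c,-c\}\cap Q(I,J))$, with two exceptions, in both of which it is $1$.

In the first exception $(\alpha_1,\alpha_2,\gamma_1,\gamma_2)=(1,0,0,1)$, and $\phi_c$ is a multiple of $\Gamma^c_{21}$. If $\ell_2(f_1)=\Delta_{21}=0$, then all the matrices are triangular and $\Gamma^c_{21}=0$. This happens if $I\cap-I=\emptyset$. So an equation is needed only if $\pm c$ satisfy (O1).

It also happens if $P$ is positive and symplectic. In that case $\ell_2(f_1)=\pm\langle f_1,f_1\rangle=0$. Moreover, each pair $\pm p\in I$ is comparable, while neither point is comparable with $c$. So $e_p$ and $e_{-p}$ both lie in $D_c$ or both lie outside it. Then $\Delta_{21}=0$ by skew-symmetry.

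The second exception is $(0,1,1,0)$. It is treated in the same way, with $\Gamma^c_{12}$ and (O2).

Altogether, $\ker\phi$ contains the zero set of a section, over $\mathbb P^h\times K$, of a sum of $h$ line bundles $\cO(\pm1)$. The localized Euler class of this section is a Borel--Moore class of degree $2r$ on the zero set. Its pairing with the Thom class of $K$ is the Euler number of the bundle on $\mathbb P^h$, which is $\pm1$. Hence $\kappa(P;Q)\ne0$. For positive symplectic $P$, the same proof works with $h=\#Q(I,J)$. \qed

\section{Interlacing and the Moment Map}\label{sec:moment}

In this section $P$ and $Q$ may have any sizes, with one of $V_P,V_Q$ symplectic and the other orthogonal. We fix $A\in\mathbb A$ with algebraically independent entries.

\begin{proposition}\label{prop:toda}
Assume one of the following:
\begin{enumerate}
\item[(a)] $P$ and $Q$ interlace;
\item[(b)] $Q$ is symplectic and positive, $P$ separates $Q$, and \eqref{eq:weak} holds for all $I,J\subset P$ in one class.
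\end{enumerate}
Then $A\mapsto AA^*$ and $A\mapsto A^*A$ are both dominant.
\end{proposition}

\subsection{Reduction to Rank One}
A \emph{rectangle} is a product of two intervals, possibly unbounded. When we use a rectangle, we consider only the points of one class of $P$ and the points of $Q$ in its translate by $\eta$.

\begin{lemma}\label{lem:rankone}
Suppose that $A\mapsto A^*A$ is dominant and $A\mapsto AA^*$ is not. Then there are a rectangle $\cR$, a covector $u$ and a vector $w$ of $V_P$ supported in $\cR$, and $\xi\in\fn_P$, such that
\begin{equation}\label{eq:uw}
u(\xi w)\ne0,\qquad u(Ae_q)=(A^*w)_q=0\quad\text{for all }q\in Q\cap\cR.
\end{equation}
\end{lemma}

\begin{proof}
Call a matrix entry $(s,s')$ \emph{raising} if $s\succ s'$. Since the differential of $AA^*$ is not surjective, there is a non-zero $x\in\mathfrak g^\vee$, with only raising entries, such that $xA$ and $A^*x$ have no raising entries.

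Write $xA=\alpha_1+\alpha_2$, where $\alpha_1$ lowers the coordinate $a$ and $\alpha_2$ lowers $b$. Taking adjoints gives $A^*x=-\alpha_1^*-\alpha_2^*$. Hence
\[
\theta:=A^*\alpha_1+\alpha_1^*A=-(A^*\alpha_2+\alpha_2^*A).
\]
This matrix lowers both coordinates, so $\theta\in\fn_Q$. By dominance, $\theta=A^*\dot A+\dot A^*A$ for some $\dot A\in\mathbb A$. Replacing $(\alpha_1,\alpha_2)$ by $(\alpha_1-\dot A,\alpha_2+\dot A)$, we may assume $\theta=0$.

Consider graded coherent sheaves on $\C^2\setminus\{0\}$, with degrees in $\C^2$. Class by class, these are the $\C^\times$-equivariant coherent sheaves on $\mathbb P^1$. The category is hereditary. Every object is a direct sum of line bundles $\cO(z)$ and of cyclic torsion sheaves at $0$ or $\infty$. We index the line bundles so that
\[
\Hom(\cO(z'),\cO(z))=\C\ \text{ if }z'-z\in\N^2,\qquad
\Ext^1(\cO(z),\cO(z'))=\C\ \text{ if }z'-z\in\N_+^2,
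\]
and these groups vanish otherwise.

Put $\mathcal V=\bigoplus_{p}\cO(p)$ and $\mathcal V^\pm=\bigoplus_q\cO(q\pm\eta)$. Then $A:\mathcal V^-\to\mathcal V$ and $A^*:\mathcal V\to\mathcal V^+$ are morphisms, and $x\in\Ext^1(\mathcal V,\mathcal V)$. Let $C$ be the cone of $A$, and let $C'$ be the cone of $A^*$ shifted by $[-1]$.

Use the \v Cech complex of the two coordinate charts. The equations above, with $\theta=0$, say that $x$, the $\alpha_k$ and the $\alpha_k^*$ form a $1$-cocycle with values in $\mathcal Hom(C,C')$. So $x$ factors as
\[
\mathcal V\to C\to C'[1]\to\mathcal V[1].
\]

Now $C\simeq\operatorname{coker}A\oplus(\ker A)[1]$. Decompose it into indecomposable summands. Since $x$ pairs non-trivially with some $\xi\in\fn_P$, so does the composite
\[
\mathcal V\xrightarrow{\ u\ }C_0\xrightarrow{\ w\ }\mathcal V[1]
\]
for one summand $C_0$. By construction $uA=0$ and $A^*w=0$ in the derived category. There are three cases.
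\begin{itemize}
\item If $C_0=\cO(z)$, then $u$ and $w$ are a covector and a vector, and \eqref{eq:uw} holds on the quadrant $\cR=\{s\ge z\}$.
\item If $C_0=\cO(z)[1]$, the same is true on the quadrant $\cR=\{s\le z\}$.
\item Otherwise, after exchanging the coordinates if necessary, $C_0=\cO(z)/\cO(z')$ with $z'=z+(d,0)$. We may take $b_z$ very negative. Then $u$ lifts to $\cO(z)$, and we may take the lift supported in $a_z\le a<a_{z'}$. The pull-back of $w$ to $\cO(z)$ is supported in $a_z<a\le a_{z'}$. Now \eqref{eq:uw} holds on the strip $\cR=\{a_z\le a\le a_{z'}\}$.\qedhere
\end{itemize}
\end{proof}

\subsection{Counting}
Call $I\subset P\cap\cR$ \emph{full} if the columns $A_{Iq}$, for $q\in\cR$ with $q\succ I$, are linearly independent. Call $J\subset P\cap\cR$ \emph{cofull} if the rows $(A^*)_{qJ}$, for $q\in\cR$ with $q\prec J$, are linearly independent.

We use the following consequence of Hall's marriage theorem. In a matrix whose non-zero entries are algebraically independent, a minimal dependent set of $k$ rows meets exactly $k-1$ non-zero columns, and these columns are independent on those rows.

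\begin{lemma}\label{lem:count}
If \eqref{eq:uw} has a solution, then it has one in which $u$ has full support and $w$ has cofull support. If $I$ is full and contains the support of $u$, and $J$ is cofull and contains the support of $w$, then
\[
r_P(I,J)>\#Q(I,J).
\]
\end{lemma}

\begin{proof}
Write $u$ and $w$ as sums of solutions of their linear equations with minimal supports. By bilinearity, some pair of summands still has $u(\xi w)\ne0$. Minimal supports are full or cofull by the fact just recalled.

Let $Y=Q(I,J)$, which lies in $\cR$. The matrix $(AA^*)_{IJ}=A_{IY}(A^*)_{YJ}$ has rank $\#Y$. It is killed by $u$ on the left and by $w$ on the right. Since $u(\xi w)\ne0$, adding a small multiple of $\xi$ increases its rank.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:toda}]
We use induction on $\#P+\#Q$. Remove a minimal element of $P\sqcup Q$ together with its negative. Neither lies between two other points, so the hypotheses persist. The moment map on the side from which nothing was removed is unchanged. By induction, one of the two maps is therefore dominant.

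Suppose that the other is not. Lemmas~\ref{lem:rankone} and~\ref{lem:count} give sets $I,J$ on that side that violate separation. This is a contradiction, unless we are in case (b) and $I,J\subset P$. In that case we enlarge $I$ and $J$, keeping them full and cofull, until $O(I,J)$ is empty. This will contradict \eqref{eq:weak}.

We treat (O1); the case of $J$ and (O2) is symmetric. If $I\cap-I=\emptyset$, there is nothing to do. Otherwise fix $\pm p\in I$. Any point that satisfies (O1), for $I$ or for a larger set, is crossed with $p$. Since $Q$ is positive, such a point exists only if $a_pb_p<0$. It then lies in the open rectangle $\cR_0\subset\cR$ with corners $\pm p$. So it suffices to arrange that $q\succ I$ for every $q\in Q\cap\cR_0$ with $a_q,b_q>0$.

Let $A_0$ be the submatrix of $A$ with rows and columns in $\cR_0$. Let $Y_0\subset Q\cap\cR_0$ be the union of the supports of its kernel vectors. We claim that $Y_0$ contains no $q$ with $a_q,b_q>0$.

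Suppose that $A_0f=0$ and $f_q\ne0$. Since $-q\prec q$ and $V_Q$ is symplectic, $\fn_Q$ contains a root vector $\xi'$ sending $e_q$ to $e_{-q}$. Then $\langle f,\xi'f\rangle=\pm f_q^2\ne0$. As $\cR_0=-\cR_0$, the pair $(\langle f,\cdot\rangle,f)$ satisfies \eqref{eq:uw} on $\cR_0$, with the roles of $P$ and $Q$ exchanged. By Lemma~\ref{lem:count}, $P$ does not separate $Q$. This contradiction proves the claim.

Let $I_0$ be the set of points of $P\cap\cR_0$ that lie below no point of $Y_0$. The columns of $A_0$ in $Y_0$ span the coordinate space of the remaining rows, by the fact from Hall's theorem. The other columns are independent modulo this span. Hence they are independent on the rows $I_0$. In particular, each point of $Q\cap\cR_0$ outside $Y_0$ is $\succ I_0$.

A point of $Q$ that is $\succ I_0$ and lies outside $\cR_0$ is $\succ p$ or $\succ-p$. So the relevant submatrix for $I\cup I_0$ is block triangular, and $I\cup I_0$ is full. It has the required property.
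\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Proposition~\ref{prop:toda}(a), Proposition~\ref{prop:dominant} and Theorem~\ref{thm:criterion}.

For (2), suppose that $[\Pi:\pi]\neq0$. If no points are crossed, then every $O(I,J)$ is empty, and Theorem~\ref{thm:vanish} gives interlacing. If the odd parameter is positive, Theorem~\ref{thm:vanish} gives hypothesis (b) of Proposition~\ref{prop:toda}. Both moment maps are then dominant. Since $(AA^*)_{IJ}$ has rank at most $\#Q(I,J)$, and likewise for $A^*A$, the parameters interlace.
\end{proof}

\section{Remarks and Examples}\label{sec:examples}

\subsection{Weyl's Inequalities and the $\tau$-Invariant}
For one-element sets $I$ and $J$, separation asks for a point of $Q$ between any two points of $P$ that are joined by a root of $\fn_P$. For finite-dimensional representations, this is Weyl's condition on the holomorphic and antiholomorphic highest weights. In general it is the analogue of the vanishing theorem of \cite{KS}. The inequalities for larger sets are further conditions.

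\begin{example}
Let $\Pi$ be the spherical representation of $SO(7,\C)$ whose parameter consists of three copies of $\pm\eta$. This parameter is positive, so Theorem~\ref{thm:main} gives the complete branching law.

Take for $I$ the three copies of $-\eta$ and for $J$ the three copies of $\eta$. Then $r_P(I,J)=3$, so $Q$ contains the origin at least three times, hence at least four times. All other inequalities then hold. The irreducible quotients of $\Pi|_{SO(6,\C)}$ are therefore exactly those with parameter
\[
\{0,0,0,0,q,-q\},\qquad q\text{ arbitrary}.
\]
One-element sets would force only two copies of the origin.
\end{example}

\subsection{Spherical Representations}
A spherical representation has $a_p=b_p$ for all $p$. By \eqref{eq:crossed}, two spherical parameters have no crossed points. So Theorem~\ref{thm:main}(2) decides the multiplicity for every pair of irreducible spherical representations.

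\subsection{An Exceptional Pair}
\begin{example}
Let $\Pi$ be the representation of $SO(6,\C)=SL(4,\C)/\{\pm1\}$ on half-densities on $\mathbb P^3$. It is irreducible, and its parameter $P$ consists of two copies of each of $(-1,-1)$, $(0,0)$ and $(1,1)$.

The subgroup $SO(5,\C)=Sp(4,\C)/\{\pm1\}$ acts transitively on $\mathbb P^3$. The restriction of $\Pi$ is a sum of two irreducible representations \cite{Gr}. Let $\pi$ be the non-spherical one. There are three parameters with its infinitesimal character, and $\pi$ is neither spherical nor generic. So its parameter is
\[
Q=\{\pm(\tfrac12,\tfrac12),\ \pm(\tfrac12,-\tfrac12)\}.
\]
Take for $I$ the two copies of $(-1,-1)$ and for $J$ the two copies of $(0,0)$. Then
\[
r_P(I,J)=2,\qquad\#Q(I,J)=1,\qquad O(I,J)=\{\pm(\tfrac12,-\tfrac12)\}.
\]
Thus $[\Pi:\pi]=1$ although the parameters do not interlace, and \eqref{eq:weak} is an equality. The hypothesis in Theorem~\ref{thm:main}(2) cannot be dropped. In terms of Section~\ref{subsec:kappa}, the extra operator reflects the quadratic term of $\phi_c$, which the moment map does not see.
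\end{example}

\begin{question}
Is there a combinatorial rule for the vanishing of $\kappa(P;Q)$ in the presence of crossed points? Is there a corresponding interlacing law for the real forms $U(p,q)$ and $SO(p,q)$?
\end{question}

\end{document}
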